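\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\UB}{\mathcal{U}}
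\newcommand{\WB}{\mathcal{W}}
\newcommand{\EB}{\mathcal{E}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\bm{e}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\Leb}{\mathbf{L}}
\newcommand{\dem}{\boldsymbol{\mu}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal Lebesgue parameters in quasi-Banach Besov spaces]{Optimal Lebesgue parameters and unconditional bases in quasi-Banach Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the greedy algorithm can perform with respect to an unconditional basis of a non-locally convex Besov space. First, if $0<p,q<\infty$ and $\min\{p,q\}<1$, then every unconditional basis of $\ell_q(\ell_p)$ or of $(\bigoplus_n\ell_p^n)_{\ell_q}$ has Lebesgue parameters at least of order $m^{|1/p-1/q|}$, the order attained by wavelets. For finite indices, this completes the classification of the Besov spaces with a greedy basis, which Dilworth, Freeman, Odell, Schlumprecht, and Schechtman carried out in the Banach range. Second, we find all unconditional bases of the Besov and Triebel--Lizorkin spaces with inner index $p<1$ and outer index $q>p$: they are the direct sums of the wavelet basis with an unconditional basis of $\ell_q$. In particular, the logarithmic loss of hyperbolic wavelets cannot be avoided in this range. Finally, we show that it can be avoided in $L_q([0,1]^d)$, $1<q<\infty$, which has a greedy basis of tensor product form.
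\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\noindent
Let $\XX$ be a \emph{quasi-Banach space} over $\FF=\RR$ or $\mathbb C$. We call $\XX$ an \emph{$r$-Banach space}, $0<r\le1$, if $\|f+g\|^r\le\|f\|^r+\|g\|^r$ for all $f,g\in\XX$, and \emph{locally convex} if it is isomorphic to a Banach space. Consider a bounded sequence $\XB=(\xx_n)_n$ with dense span in $\XX$ that has bounded biorthogonal functionals $(\xx_n^*)_n$. For a finite set $A$ of indices, write
\[
P_A(f)\ :=\ \sum_{n\in A}\xx_n^*(f)\xx_n\quad\mbox{ and }\quad \Ind_A\ :=\ \sum_{n\in A}\xx_n.
\]
The set $A$ is a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ whenever $n\in A$ and $k\notin A$. The Thresholding Greedy Algorithm of Konyagin and Temlyakov \cite{KT} approximates $f$ by its projections on greedy sets. Its efficiency is measured by the \emph{Lebesgue parameter} $\Leb_m=\Leb_m[\XB]$, the least constant such that
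\[
\|f-P_A(f)\|\ \le\ \Leb_m\|f-y\|
\]
whenever $A$ is a greedy set of $f$, $|A|\le m$, and $y$ is a linear combination of at most $|A|$ vectors of $\XB$.

\begin{definition}
The \emph{unconditionality} and \emph{democracy parameters} of $\XB$ are
\[
\mathbf k_m\ :=\ \sup_{|A|\le m}\|P_A\|\quad\mbox{ and }\quad \dem_m\ :=\ \sup_{|A|=|B|\le m}\frac{\|\Ind_A\|}{\|\Ind_B\|}.
\]
We say that $\XB$ is \emph{greedy}, \emph{unconditional}, or \emph{democratic} if $(\Leb_m)_m$, $(\mathbf k_m)_m$, or $(\dem_m)_m$, respectively, is bounded.
\end{definition}

A system is greedy exactly when it is unconditional and democratic \cite{KT,AABW}. Albiac, Ansorena, and Bern\'a \cite{AAB} made this quantitative by showing that $\Leb_m\approx\max\{\mathbf k_m,\boldsymbol\lambda_m\}$, where $\boldsymbol\lambda_m$ is the squeeze symmetry parameter. Berasategui, Bern\'a, Chu, and Garc\'ia \cite{BBCG} obtained estimates of the same kind for other greedy algorithms in quasi-Banach spaces. For an unconditional basis, $\boldsymbol\lambda_m\approx\dem_m$, and so
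\begin{equation}\label{Lmu}
\Leb_m\ \approx\ \dem_m .
\end{equation}
Since normalizing such a basis does not change the order of these parameters, we only consider normalized unconditional bases.

The estimates above evaluate a basis that has already been chosen. We study the question behind them: given the space, how small can the Lebesgue parameters be made by a good choice of basis? The standard test cases are
\[
Z_{p,q}\ :=\ \ell_q(\ell_p)\quad\mbox{ and }\quad B_{p,q}\ :=\ \Big(\bigoplus_{n=1}^\infty\ell_p^n\Big)_{\ell_q},\qquad 0<p,q<\infty.
\]
Wavelet expansions identify them with the Besov spaces on $\RR^d$ and on the torus, respectively \cite{Triebel,AABW}. Their canonical bases correspond to the wavelet bases and have $\Leb_m\approx m^{|1/p-1/q|}$. In the Banach range, it is known whether one can do better. The following is due to Dilworth, Freeman, Odell, and Schlumprecht for $B_{p,q}$, and to Schechtman for $Z_{p,q}$.

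\begin{theorem}[\cite{DFOS,Sch}]\label{old}
Let $1\le p,q<\infty$ with $p\ne q$. Then $B_{p,q}$ has a greedy basis if and only if $q>1$, while $Z_{p,q}$ has no greedy basis.
\end{theorem}

Indices below $1$ are essential in nonlinear approximation, but for them the picture has been incomplete. If $p\neq q$ and $\max\{p,q\}\le1$, greedy bases are excluded by the results on uniqueness of unconditional basis in \cite{KLW,AKL}. If $q<\min\{p,1\}$, then $B_{p,q}$ does not even have an almost greedy basis \cite{AABW}. On the other hand, for $p<1<q$, Albiac, Ansorena, Bello, and Wojtaszczyk \cite{AABeW} constructed almost greedy bases of $B_{p,q}$, $Z_{p,q}$, and $Z_{q,p}$. To our knowledge, it has not been decided whether these spaces have greedy bases. Our first result shows that they do not, and that no unconditional basis improves on wavelets at all.

\begin{theorem}\label{main1}
Let $0<p,q<\infty$ with $\min\{p,q\}<1$. Every normalized unconditional basis $\XB$ of $Z_{p,q}$ or of $B_{p,q}$ satisfies
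\[
\Leb_m[\XB]\ \gtrsim\ m^{|1/p-1/q|},\quad m\in\NN.
\]
\end{theorem}

Combining Theorems \ref{old} and \ref{main1} gives the full classification.

\begin{corollary}
Let $0<p,q<\infty$. The space $Z_{p,q}$ has a greedy basis if and only if $p=q$. The space $B_{p,q}$ has a greedy basis if and only if either $p=q$, or $p\ge1$ and $q>1$.
\end{corollary}

\begin{remark}
The Lebesgue parameters of an almost greedy basis grow at most like a power of $\log m$. Hence, for $p<1<q$, the conditional bases of \cite{AABeW} outperform every unconditional basis of the same space by a power of $m$.
\end{remark}

The difficult case of Theorem \ref{main1} is $p<1<q$. We deduce it from a structure theorem for a much larger class of spaces.

\begin{definition}
Let $0<p,q<\infty$. Take a countably infinite set $\Omega$, a $\sigma$-finite measure $\nu$, and functions $v_\omega\ge0$, $\omega\in\Omega$, of norm one in $L_q(\nu)$. Let $\XX$ consist of all $f\in\FF^\Omega$ with
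\[
\|f\|\ :=\ \Big\|\Big(\sum_{\omega\in\Omega}|f(\omega)|^pv_\omega^p\Big)^{1/p}\Big\|_{L_q(\nu)}\ <\ \infty .
\]
We write $\MM(p,q)$ for the class of all such spaces. The unit vectors $\EB=(\ee_\omega)_{\omega\in\Omega}$ form a normalized unconditional basis of $\XX$, called the \emph{canonical basis}.
\end{definition}

The class $\MM(p,q)$ contains $\ell_p$ and $\ell_q$. Up to an equivalent quasi-norm, it is stable under finite direct sums and under passing to infinite subsets of $\Omega$.

\begin{example}\label{exa}
If $\nu$ is the counting measure on $\NN$ and $v_{(i,j)}$ is the indicator of $\{i\}$, we obtain $Z_{p,q}$ and, restricting to $j\le i$, $B_{p,q}$. If $\Omega$ is the family of dyadic cubes in $[0,1)^d$ and $v_Q=|Q|^{-1/q}\chi_Q$, we obtain a space $F^d_{p,q}$. It is the wavelet model of the Triebel--Lizorkin spaces with integrability $q$ and fine index $p$ \cite{FJ,Triebel}; note the order of the indices. Using all dyadic rectangles instead gives $SF^d_{p,q}$, the model of the Triebel--Lizorkin spaces of dominating mixed smoothness \cite{Vybiral}. Its canonical basis corresponds to the hyperbolic, or tensor product, wavelets.
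\end{example}

For unconditional bases $\XB$ and $\YB$, we write $\XB\sim\YB$ if $\XB$ is equivalent to a permutation of $\YB$, and $\XB\preceq\YB$ if $\XB\sim\YB'$ for some subbasis $\YB'$ of $\YB$. The natural basis of the direct sum of the two spaces is $\XB\oplus\YB$, and $\XB^N$ is the sum of $N$ copies of $\XB$. We let $[\XB]$ be the closed span of $\XB$ and $\EB_q$ the unit vector basis of $\ell_q$.

\begin{theorem}\label{main2}
Let $0<p<1$, $p<q<\infty$, and let $\XX\in\MM(p,q)$ have canonical basis $\EB$. Every normalized unconditional basis of a complemented subspace of $\XX$ can be partitioned into two subbases $\XB_1$ and $\XB_0$ such that
\begin{enumerate}[\rm(i)]
\item $\XB_1\preceq\EB^N$ for some $N\in\NN$;
\item if $q<1$, then $\XB_0$ is empty; if $q\ge1$, then $[\XB_0]$ is finite-dimensional or isomorphic to $\ell_q$.
\end{enumerate}
\end{theorem}

As a consequence, the canonical basis is always optimal among unconditional bases, and in the classical cases all unconditional bases can be listed.

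\begin{theorem}\label{main3}
Let $0<p<1$, $p<q<\infty$, and let $\XX\in\MM(p,q)$ have canonical basis $\EB$.
\begin{enumerate}[\rm(i)]
\item Every normalized unconditional basis $\XB$ of $\XX$ satisfies $\Leb_m[\XB]\gtrsim\Leb_m[\EB]$. Thus $\XX$ has a greedy basis if and only if $\EB$ is greedy.
\item Suppose that $\EB^2\sim\EB$ and $\EB\not\sim\EB_p$, as is the case for $Z_{p,q}$, $B_{p,q}$, $F^d_{p,q}$, and $SF^d_{p,q}$. Up to equivalence and permutation, the normalized unconditional bases of $\XX$ are exactly the bases $\EB\oplus\UB$, where $\UB$ is a normalized unconditional basis of $\ell_q$.
\item Under the hypotheses of {\rm(ii)}, $\XX$ has a unique normalized unconditional basis up to equivalence and permutation if and only if $q\le1$ or $q=2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is false for $p=1$, by Theorem \ref{old}. So is part (iii): the space $\ell_2(\ell_1)$ does not have a unique unconditional basis \cite{BCLT}, whereas $Z_{p,2}$, $B_{p,2}$, and $F^d_{p,2}$ do for all $p<1$.
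\end{remark}

For $q\le1$, the case of $Z_{p,q}$ in Theorem \ref{main2} goes back to \cite{KLW,AKL}; see \cite{Woj97,AAsums} for extensions and \cite{AAW} for finite direct sums of a locally convex and a non-locally convex space. The method of those papers, initiated by Kalton \cite{Kalton}, is to show that every basis vector has a \emph{peak}, that is, a coordinate at which both the vector and its biorthogonal functional are large. This fails for $q>1$, because $\ell_q$ has unconditional bases without peaks. The new point here is the treatment of the vectors without peaks. Delete most coordinates at random and rescale the rest. Because $p<1$, this operation makes every vector small unless its quasi-norm is comparable to its $\ell_q$-norm. Yet, by the law of large numbers, it barely changes the action of the biorthogonal functionals on basis vectors without peaks. So these vectors span a subspace of $\ell_q$.

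We finish with hyperbolic wavelets. Theorem \ref{main3} shows that their logarithmic loss is a feature of the space when $p<1$.

\begin{corollary}\label{hyper}
Let $0<p<1$, $p<q<\infty$, and $d\ge2$. Every normalized unconditional basis of $SF^d_{p,q}$ satisfies $\Leb_m\gtrsim(\log m)^{(d-1)(1/p-1/q)}$. In particular, $SF^d_{p,q}$ has no greedy basis.
\end{corollary}

The value $p=2$ corresponds to $L_q([0,1]^d)$, $1<q<\infty$. There, the tensor product Haar system has $\Leb_m\approx(\log m)^{(d-1)|1/2-1/q|}$ \cite{Woj00}, and tensor products of general greedy bases were studied in \cite{KPT}. In this setting the logarithm can be removed even without giving up the product structure. We have not found this observation in the literature.

\begin{theorem}\label{main4}
Let $1<q<\infty$. There is a basis $\Psi$ of $L_q[0,1]$ such that, for every $d\in\NN$, the tensor product of $d$ copies of $\Psi$ is a greedy basis of $L_q([0,1]^d)$.
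\end{theorem}

\subsection{Further notation}
Products, powers, and inequalities of elements of $\FF^\Omega$ are taken coordinatewise. We write $\chi_E$ for the indicator of $E$, $\|f\|_q$ for the $\ell_q(\Omega)$ quasi-norm, and $\langle f,g\rangle:=\sum_\omega f(\omega)g(\omega)$. The constants in $\lesssim$ and $\approx$ may depend on the space and the basis, but not on $m$ or on the vectors involved. Expectation and probability are denoted by $\Ex$ and $\Pb$.

We use the following classical facts; see \cite{AK} for those concerning Banach spaces. If $q\le1$ or $q=2$, every normalized unconditional basis of $\ell_q$ is equivalent to $\EB_q$ (for $q<1$, this is Kalton's theorem \cite{Kalton}). For $1\le q<\infty$, every infinite-dimensional complemented subspace of $\ell_q$ is isomorphic to $\ell_q$. For $1<q<\infty$, so is every infinite-dimensional $\ell_q$-sum of finite-dimensional Hilbert spaces.

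\subsection{Structure of the paper}
Section \ref{S2} contains estimates for square functions. Section \ref{S3} proves Theorem \ref{main2}. Section \ref{S4} proves Theorems \ref{main3} and \ref{main1}. Section \ref{S5} treats hyperbolic wavelets and proves Corollary \ref{hyper} and Theorem \ref{main4}.

\section{Technical results on square functions}\label{S2}
In this section, $\XX\in\MM(p,q)$, $r:=\min\{p,q\}<1$, and $R:=\max\{p,q\}$. By Minkowski's inequality, every random element $g$ of $\FF^\Omega$ satisfies
\begin{equation}\label{convex}
\big\|(\Ex|g|^r)^{1/r}\big\|\ \le\ (\Ex\|g\|^r)^{1/r}\ \le\ (\Ex\|g\|^R)^{1/R}\ \le\ \big\|(\Ex|g|^R)^{1/R}\big\|.
\end{equation}
Hence, by Khintchine's inequality, for finitely many $h_k\in\XX$ and independent random signs $\varepsilon_k$,
\begin{equation}\label{khin}
\Big(\Ex\Big\|\sum_k\varepsilon_kh_k\Big\|^r\Big)^{1/r}\ \approx\ \Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|.
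\end{equation}

Fix a normalized unconditional basis $\XB=(\xx_k)_{k\in K}$ of a complemented subspace of $\XX$. Composing its coefficient functionals with a projection onto $[\XB]$, we obtain functionals $\xx_k^*\in\XX^*$ such that the operators $\sum_{k\in A}\theta_k\,\xx_k^*\otimes\xx_k$, with $A$ finite and $|\theta_k|\le1$, are uniformly bounded on $\XX$. Put
\[
a_k(\omega)\ :=\ |\xx_k(\omega)|,\qquad b_k(\omega)\ :=\ |\xx_k^*(\ee_\omega)|,\qquad w_k\ :=\ a_kb_k .
\]
Since $\xx_k^*(\xx_k)=1$, we have
\begin{equation}\label{mass}
1\ \le\ s_k\ :=\ \sum_{\omega}w_k(\omega)\ \le\ \|\xx_k^*\|.
\end{equation}
For a finitely supported $c=(c_k)_{k\in K}$, define
\[
\sigma(c)\ :=\ \Big(\sum_k|c_k|^2a_k^2\Big)^{1/2}\quad\mbox{ and }\quad \Nm(c)\ :=\ \|\sigma(c)\|.
\]
By \eqref{khin} and unconditionality,
\begin{equation}\label{square}
\Big\|\sum_kc_k\xx_k\Big\|\ \approx\ \Nm(c).
\end{equation}
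Working with square functions is a standard device, and the next two lemmas are versions of arguments in \cite{KLW,Woj97,Sch}. We include the short proofs.

\begin{lemma}\label{basic}
There is $C_0\ge1$ for which the following hold. Here $A\subset K$ is any finite set.
\begin{enumerate}[\rm(a)]
\item $\|\xx_k^*\|\le C_0$ for all $k$, and $\sum_kw_k(\omega)\le C_0$ for all $\omega$.
\item If $c\in\FF^A$ and $\gamma$ is a random element of $\FF^A$ with $\Pb(|\gamma_k|\ge|c_k|)\ge1/2$ for each $k\in A$, then $\Nm(c)^r\le2\,\Ex\,\Nm(\gamma)^r$.
\item If $g_k\ge0$ belongs to $\XX$ for each $k\in A$, then
\[
\Nm\big((\langle b_k,g_k\rangle)_{k\in A}\big)\ \le\ C_0\Big\|\Big(\sum_{k\in A}g_k^2\Big)^{1/2}\Big\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound is clear. For suitable unimodular $\theta_k$, the number $\sum_{k\in A}w_k(\omega)$ is the $\omega$th coordinate of $\sum_{k\in A}\theta_k\xx_k^*(\ee_\omega)\xx_k$, which gives the second.

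(b) We have $|c_k|^r\le2\Ex|\gamma_k|^r$. Minkowski's inequality in $\ell_{2/r}$ then gives $\sigma(c)^r\le2\Ex\,\sigma(\gamma)^r$ at every coordinate. Now apply \eqref{convex}.

(c) Choose $h_k\in\XX$ with $|h_k|=g_k$ and $\xx_k^*(h_k)=\langle b_k,g_k\rangle$. Let $h:=\sum_{l\in A}\varepsilon_lh_l$ and $\gamma_k:=\xx_k^*(h)$ for $k\in A$. Once the signs other than $\varepsilon_k$ are fixed, $\gamma_k=z+\varepsilon_k\xx_k^*(h_k)$ for some scalar $z$, so at least one value of $\varepsilon_k$ gives $|\gamma_k|\ge\langle b_k,g_k\rangle$. Moreover, $\Nm(\gamma)\lesssim\|h\|$ by \eqref{square}. The conclusion follows from (b) and \eqref{khin}.
\end{proof}

\begin{lemma}\label{local}
Let $K'\subset K$ and $\delta>0$. Suppose that for each $k\in K'$, the set $E_k\subset\Omega$ satisfies $\sum_{\omega\in E_k}w_k(\omega)\ge\delta$. Then, for finitely supported $c\in\FF^{K'}$,
\[
\Big\|\sum_kc_k\xx_k\Big\|\ \approx\ \Big\|\Big(\sum_k|c_k|^2a_k^2\chi_{E_k}\Big)^{1/2}\Big\|.
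\]
\end{lemma}

\begin{proof}
The right side is at most $\Nm(c)$. By Lemma \ref{basic}(c) with $g_k=|c_k|a_k\chi_{E_k}$, it is at least $\delta\Nm(c)/C_0$. Use \eqref{square}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{S3}
Throughout this section, $0<p<1$, $p<q<\infty$, and $\XX\in\MM(p,q)$. We keep the notation of Section \ref{S2}, where now $r=p$, and set
\[
s\ :=\ q/p\ >\ 1\quad\mbox{ and }\quad u_\omega\ :=\ v_\omega^p .
\]
Then $\|u_\omega\|_{L_s}=1$ and $\|f\|_q\le\|f\|\le\|f\|_p$.

\subsection{Random sampling}
Given $n\in\NN$, let $\xi=(\xi(\omega))_{\omega\in\Omega}$ be independent random variables that equal $n$ with probability $1/n$ and $0$ otherwise. Note that $\Ex\,\xi(\omega)=1$. The next estimate is useful because $n^{1-1/p}\to0$.

\begin{lemma}\label{sample}
There is $C_1=C_1(p,q)$ such that, for all $f\in\XX$ and $n\in\NN$,
\[
(\Ex\|\xi f\|^q)^{1/q}\ \le\ C_1\big(n^{1-1/p}\|f\|+n^{1-1/q}\|f\|_q\big).
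\]
\end{lemma}

\begin{proof}
Rosenthal's inequality \cite{Ros} states that independent nonnegative random variables $Y_\omega$ satisfy
\[
\Ex\Big(\sum_\omega Y_\omega\Big)^s\ \le\ C(s)\Big(\Big(\sum_\omega\Ex Y_\omega\Big)^s+\sum_\omega\Ex Y_\omega^s\Big).
\]
For a fixed point $t$, apply it to $Y_\omega=|\xi(\omega)f(\omega)v_\omega(t)|^p$. We have
\[
\Ex Y_\omega\ =\ n^{p-1}|f(\omega)v_\omega(t)|^p\quad\mbox{ and }\quad\Ex Y_\omega^s\ =\ n^{q-1}|f(\omega)v_\omega(t)|^q.
\]
Integrating in $t$ yields $\Ex\|\xi f\|^q\le C(s)\big(n^{q-q/p}\|f\|^q+n^{q-1}\|f\|_q^q\big)$.
\end{proof}

\begin{corollary}\label{normed}
Let $q\ge1$.
\begin{enumerate}[\rm(a)]
\item If $T$ is a bounded linear map from $\XX$ into a normed space, then
\[
\|Tf\|\ \le\ C_1\|T\|\big(n^{1-1/p}\|f\|+n^{1-1/q}\|f\|_q\big),\quad f\in\XX,\ n\in\NN.
\]
\item If $\YY$ is a complemented, locally convex subspace of $\XX$, then $\|y\|\approx\|y\|_q$ for $y\in\YY$. In particular, an infinite subbasis of $\EB$ with locally convex span is equivalent to $\EB_q$.
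\end{enumerate}
\end{corollary}

\begin{proof}
For finitely supported $f$, we have $Tf=\Ex\,T(\xi f)$, so (a) follows from Lemma \ref{sample} and density. For (b), give $\YY$ an equivalent norm, apply (a) to a projection onto $\YY$, and take $n$ so large that the first term on the right can be absorbed into the left side.
\end{proof}

\subsection{Splitting the basis}
For $\delta>0$, let
\[
K_0\ :=\ \{k\in K: w_k(\omega)\le\delta\mbox{ for all }\omega\}\quad\mbox{ and }\quad K_1\ :=\ K\setminus K_0,
\]
and let $\XB_0$ and $\XB_1$ be the corresponding subbases of $\XB$.

\begin{lemma}\label{peaks}
For every $\delta>0$, there is $N\in\NN$ such that $\XB_1\preceq\EB^N$.
\end{lemma}

\begin{proof}
For $k\in K_1$, choose $\omega_k$ with $w_k(\omega_k)>\delta$. Then $\delta/C_0\le a_k(\omega_k)\le1$. By Lemma \ref{basic}(a), each $\omega$ is chosen at most $C_0/\delta$ times. We can therefore partition $K_1$ into finitely many sets on each of which $k\mapsto\omega_k$ is injective. On each of these sets, Lemma \ref{local} with $E_k=\{\omega_k\}$ shows that $(\xx_k)$ is equivalent to $(\ee_{\omega_k})$.
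\end{proof}

The main step is the following proposition. Put $\Nm_q(c):=\|\sigma(c)\|_q$, so that $\Nm_q\le\Nm$.

\begin{proposition}\label{diffuse}
There are $\delta>0$ and $D<\infty$ such that
\begin{equation}\label{key}
\Nm(c)\ \le\ D\,\Nm_q(c)\quad\mbox{ for all finitely supported }c\in\FF^{K_0}.
\end{equation}
If $q<1$, then $\delta$ can be chosen so that $K_0=\emptyset$.
\end{proposition}

\begin{proof}
Let $C_2:=2^{1+1/p}C_0C_1$. Choose $n$ with $C_2n^{1-1/p}\le1/2$ and, if $q<1$, also with $C_2n^{1-1/q}<1/2$. Set $\delta:=1/(8n)$.

For $k\in K_0$, the random variable $S_k:=\sum_\omega\xi(\omega)w_k(\omega)$ has mean $s_k$ and variance at most $n\sum_\omega w_k(\omega)^2\le n\delta s_k$. By Chebyshev's inequality and \eqref{mass},
\[
\Pb(S_k<1/2)\ \le\ \Pb(|S_k-s_k|>s_k/2)\ \le\ \frac{4n\delta}{s_k}\ \le\ \frac12.
\]
Given a finitely supported $c\in\FF^{K_0}$, let
\[
\gamma_k\ :=\ 2|c_k|S_k\ =\ 2\big\langle b_k,\xi|c_k|a_k\big\rangle .
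\]
Then $\Pb(\gamma_k\ge|c_k|)\ge1/2$ for each $k$. By Lemma \ref{basic}(c), $\Nm(\gamma)\le2C_0\|\xi\sigma(c)\|$. Hence, Lemma \ref{basic}(b) and Lemma \ref{sample} give
\[
\Nm(c)\ \le\ 2^{1+1/p}C_0\big(\Ex\|\xi\sigma(c)\|^q\big)^{1/q}\ \le\ C_2\big(n^{1-1/p}\Nm(c)+n^{1-1/q}\Nm_q(c)\big).
\]
This proves \eqref{key} with $D:=2C_2n^{1-1/q}$. If $q<1$, then $D<1$. Since $\Nm_q\le\Nm$, it follows that $\Nm(c)=0$ for every $c$, so $K_0=\emptyset$.
\end{proof}

\subsection{The span of the vectors without peaks}
From now on, $q\ge1$, $\delta$ and $D$ are as in Proposition \ref{diffuse}, and $\YY:=[\XB_0]$. Since $\Nm_q$ is a norm, \eqref{square} and \eqref{key} show that $\YY$ is locally convex. It is complemented in $\XX$ by unconditionality. So Corollary \ref{normed}(b) gives
\begin{equation}\label{embed}
\|y\|\ \approx\ \|y\|_q,\quad y\in\YY.
\end{equation}
Thus $\YY$ embeds into $\ell_q$, and it remains to obtain a complemented embedding.

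Call $E\subset\Omega$ an \emph{$M$-sparse} set if $\|h\|\le M\|h\|_q$ for all $h$ supported in $E$. The next lemma is an application of Schur's test.

\begin{lemma}\label{schur}
For every $f\in\XX$ and $M\ge1$, there is an $M$-sparse set $E$ such that $\|f\chi_{\Omega\setminus E}\|_q\le\|f\|/M$.
\end{lemma}

\begin{proof}
Let $y_\omega:=|f(\omega)|^p$, $F:=\sum_\omega y_\omega u_\omega$, and $J_\omega:=\int u_\omega F^{s-1}d\nu$. Define
\[
E\ :=\ \{\omega: y_\omega>0\mbox{ and }J_\omega\le M^qy_\omega^{s-1}\}.
\]
Let $h$ be supported in $E$ and put $z_\omega:=|h(\omega)|^p$. By H\"older's inequality,
\[
\Big(\sum_{\omega\in E}z_\omega u_\omega\Big)^s\ \le\ F^{s-1}\sum_{\omega\in E}z_\omega^sy_\omega^{1-s}u_\omega .
\]
Integrating, we get $\|h\|^q\le M^q\sum_\omega z_\omega^s=M^q\|h\|_q^q$. On the other hand,
\[
\sum_{\omega\notin E}y_\omega^s\ \le\ M^{-q}\sum_\omega y_\omega J_\omega\ =\ M^{-q}\int F^sd\nu\ =\ M^{-q}\|f\|^q.\qedhere
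\]
\end{proof}

\begin{proposition}\label{factor}
The identity of $\YY$ factors through the space $\ell_q(\Omega;\ell_2(K_0))$.
\end{proposition}

\begin{proof}
Choose first $n$ and then $M\ge1$ so large that
\begin{equation}\label{nM}
C_0C_1D\big(n^{1-1/p}+n^{1-1/q}/M\big)\ \le\ 1/2.
\end{equation}
Let $\Theta$ be the set of all $\theta\in[0,1]^\Omega$ such that
\begin{equation}\label{theta}
\Nm_q\big((\langle b_k,\theta g_k\rangle)_{k\in A}\big)\ \le\ C_0M\Big\|\Big(\sum_{k\in A}g_k^2\Big)^{1/2}\Big\|_q
\end{equation}
for all finite $A\subset K_0$ and all finitely supported $g_k\ge0$. The set $\Theta$ is convex because $\Nm_q$ is a norm, and it is compact in the product topology. By Lemma \ref{basic}(c), it contains the indicator of every $M$-sparse set. We claim that there is $\theta\in\Theta$ with
\begin{equation}\label{claim}
\rho_k\ :=\ \langle w_k,\theta\rangle\ \ge\ 1/2\quad\mbox{ for all }k\in K_0.
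\end{equation}

Each map $\theta\mapsto\langle w_k,\theta\rangle$ is affine and continuous, as $w_k$ is summable. By compactness, it is enough to satisfy finitely many of the inequalities \eqref{claim} at once. By the separation theorem in finite dimensions, it is therefore enough to prove the following: if $A\subset K_0$ is finite and $(t_k)_{k\in A}$ are positive numbers with sum $1$, then
\begin{equation}\label{average}
\sum_{k\in A}t_k\langle w_k,\chi_E\rangle\ \ge\ 1/2\quad\mbox{ for some $M$-sparse set }E.
\end{equation}

We use Lozanovskii's factorization \cite{Loz}. Let $c$ maximize $\sum_kt_k\log c_k$ among the positive vectors in $\RR^A$ with $\Nm_q(c)\le1$, and put $d_k:=t_k/c_k$. Differentiating along segments that start at $c$ shows that
\begin{equation}\label{loz}
\sum_{k\in A}d_k|z_k|\ \le\ \Nm_q(z),\quad z\in\FF^A.
\end{equation}
Let $f:=\sigma(c)$, so that $\|f\|\le D$ by \eqref{key}. Define $T\colon\XX\to(\FF^A,\Nm_q)$ by
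\[
(Th)_k\ :=\ \Big\langle b_k,\frac{c_ka_k}{f}\,h\Big\rangle,
\]
where $0/0=0$. Since $\sum_k(c_ka_k/f)^2\le1$, Lemma \ref{basic}(c) gives $\|T\|\le C_0$. Let $E$ be the set that Lemma \ref{schur} provides for $f$ and $M$. By \eqref{loz}, Corollary \ref{normed}(a), and \eqref{nM},
\[
\sum_{k\in A}t_k\langle w_k,\chi_{\Omega\setminus E}\rangle\ =\ \sum_{k\in A}d_k\big(T(f\chi_{\Omega\setminus E})\big)_k\ \le\ \Nm_q\big(T(f\chi_{\Omega\setminus E})\big)\ \le\ \frac12 .
\]
As $\sum_kt_ks_k\ge1$, we obtain \eqref{average}, and the claim follows.

Fix $\theta\in\Theta$ satisfying \eqref{claim}. We view an element of $\ell_q(\Omega;\ell_2(K_0))$ as a family $G=(G_k)_{k\in K_0}$ in $\FF^\Omega$, with norm $\|(\sum_k|G_k|^2)^{1/2}\|_q$. For finitely supported $c$ and $G$, set
\[
U\Big(\sum_kc_k\xx_k\Big)\ :=\ (c_ka_k)_{k\in K_0}\quad\mbox{ and }\quad V(G)\ :=\ \sum_{k\in K_0}\rho_k^{-1}\langle b_k,\theta G_k\rangle\,\xx_k .
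\]
The map $U$ is bounded by \eqref{square}. The map $V$ is bounded by \eqref{square}, \eqref{key}, \eqref{theta}, and \eqref{claim}. Their continuous extensions satisfy $VU(\xx_k)=\rho_k^{-1}\langle b_k,\theta a_k\rangle\xx_k=\xx_k$ for all $k\in K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{peaks} and Proposition \ref{diffuse}, it remains to show that $\YY$ is isomorphic to $\ell_q$ when $q\ge1$ and $K_0$ is infinite. Give $\YY$ an equivalent norm. We proceed according to the value of $q$.

Case 1: $q=2$. This is immediate from \eqref{embed}.

Case 2: $q=1$. If $Q$ is a projection of $\XX$ onto $\YY$, the triangle inequality in $\YY$ gives $\|Qf\|\lesssim\|f\|_1$. Together with \eqref{embed}, this shows that $\YY$ is isomorphic to a complemented subspace of $\ell_1$, and hence to $\ell_1$.

Case 3: $q>1$ and $q\ne2$. Let $U_\omega\colon\YY\to\ell_2(K_0)$ and $V_\omega\colon\ell_2(K_0)\to\YY$ be the components of the operators in Proposition \ref{factor}. Then $y=\sum_\omega V_\omega U_\omega y$ for $y\in\YY$. Since $\YY$ embeds into $\ell_q$, Pitt's theorem \cite{AK} shows that every $U_\omega$ is compact if $q>2$, and that every $V_\omega$ is compact if $q<2$. In either case, there are finite-rank coordinate projections $\pi_\omega$ on $\ell_2(K_0)$ with
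\[
\sum_\omega\|V_\omega(I-\pi_\omega)U_\omega\|\ <\ 1.
\]
Let $\pi$ be the projection on $\ell_q(\Omega;\ell_2(K_0))$ with components $\pi_\omega$. Then $V\pi U$ is invertible on $\YY$. So $\YY$ is isomorphic to a complemented subspace of the range of $\pi$, which is an $\ell_q$-sum of finite-dimensional Hilbert spaces. Hence $\YY$ is isomorphic to $\ell_q$.
\end{proof}

\section{Proofs of Theorems \ref{main3} and \ref{main1}}\label{S4}
We need two published facts about unconditional bases $\XB$ and $\YB$ of quasi-Banach spaces. The first is the Schr\"oder--Bernstein principle \cite{Wojtowicz,Woj97}:
\begin{equation}\label{SB}
\XB\preceq\YB\ \mbox{ and }\ \YB\preceq\XB\quad\Longrightarrow\quad\XB\sim\YB.
\end{equation}
The second is the cancellation theorem of Albiac and Ansorena \cite{AAsquares}: for each $N\in\NN$,
\begin{equation}\label{cancel}
\XB^N\preceq\YB^N\quad\Longrightarrow\quad\XB\preceq\YB.
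\end{equation}
Also, since $\EB_q^2\sim\EB_q$, the relation $\EB_q\preceq\XB$ implies $\XB\sim\XB\oplus\EB_q$.

\begin{lemma}\label{dich}
If $p<q$ and $\XX\in\MM(p,q)$, then $\EB\sim\EB_p$ or $\EB_q\preceq\EB$.
\end{lemma}

\begin{proof}
With $s$ and $u_\omega$ as in Section \ref{S3}, we have $\|f\|^p=\|\sum_\omega|f(\omega)|^pu_\omega\|_{L_s}$. Fix a strictly positive $H\in L_{s'}(\nu)$, where $s'$ is the conjugate index of $s$. If $\inf_\omega\int u_\omega H\,d\nu>0$, then $\|f\|\gtrsim\|f\|_p$ by H\"older's inequality, so $\EB\sim\EB_p$. Otherwise, there are distinct indices $\omega_j$ such that $u_{\omega_j}\to0$ almost everywhere. By the usual gliding hump argument, a subsequence of $(u_{\omega_j})_j$ is equivalent in $L_s$ to $\EB_s$. The corresponding subsequence of $\EB$ is equivalent to $\EB_q$.
\end{proof}

\begin{lemma}\label{both}
Let $0<p<1$, $p<q<\infty$, and $\XX\in\MM(p,q)$ with $\EB\not\sim\EB_p$. Let $\XB$ be a normalized unconditional basis of $\XX$, partitioned as in Theorem \ref{main2}, and put $\WB:=\XB_1\oplus\EB_q$. Then $\EB_q\preceq\XB$, and there is $N\in\NN$ such that $\WB\preceq\EB^N$ and $\EB\preceq\WB^N$.
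\end{lemma}

\begin{proof}
We first show that $\EB_q\preceq\XB$. If $\XB_0$ is infinite, then $q\ge1$ and $\XB_0$ is an unconditional basis of a space isomorphic to $\ell_q$. It is equivalent to $\EB_1$ if $q=1$. If $q>1$, it is weakly null, and so it has a subsequence equivalent to $\EB_q$. If $\XB_0$ is finite, we apply Lemma \ref{dich} to $\XB_1$, which is equivalent to the canonical basis of a member of $\MM(p,q)$. The alternative $\XB_1\sim\EB_p$ would make $\XX$ isomorphic to $\ell_p$ and give $\EB\sim\EB_p$ by Kalton's theorem. So $\EB_q\preceq\XB_1$.

By Lemma \ref{dich}, $\EB_q\preceq\EB$, and hence $\WB\preceq\EB^N$ for some $N$. Furthermore,
\begin{equation}\label{XW}
\XB\ \sim\ \XB\oplus\EB_q\ \sim\ \WB\oplus\XB_0 .
\end{equation}
Since $\ell_q\oplus[\XB_0]$ is isomorphic to $\ell_q$, it follows that $\XX$ is isomorphic to $[\WB]$. Now $\WB$ is equivalent to the canonical basis of a member of $\MM(p,q)$, and we may regard $\EB$, after normalization, as an unconditional basis of that space. A second application of Theorem \ref{main2} partitions $\EB$ into $\EB'$ and $\EB''$, where $\EB'\preceq\WB^{N'}$ for some $N'$, and $\EB''$ is finite or else $q\ge1$ and $[\EB'']$ is locally convex. By Corollary \ref{normed}(b), $\EB''\preceq\EB_q\preceq\WB$. Thus $\EB\preceq\WB^{N'+1}$.
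\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) If $\EB\sim\EB_p$, then $\EB$ is greedy and there is nothing to prove. Otherwise, Lemma \ref{both} and \eqref{XW} give $\EB\preceq\XB^N$. Let $\varphi_\XB(j):=\sup_{|A|\le j}\|\Ind_A\|$ be the fundamental function of $\XB$. Then $\varphi_\EB\lesssim\varphi_{\XB^N}\lesssim\varphi_\XB$. Every sum of $j$ distinct vectors of $\EB$ has quasi-norm at least $j^{1/q}$. As $\EB_q\preceq\XB$, some sum of $j$ distinct vectors of $\XB$ has quasi-norm $\approx j^{1/q}$. Therefore,
\[
\dem_m[\EB]\ \le\ \max_{j\le m}\frac{\varphi_\EB(j)}{j^{1/q}}\ \lesssim\ \max_{j\le m}\frac{\varphi_\XB(j)}{j^{1/q}}\ \lesssim\ \dem_m[\XB],
\]
and \eqref{Lmu} completes the proof.

(ii) First we check the hypotheses for the spaces in Example \ref{exa}. In each case, $\EB^2\preceq\EB$: use two disjoint infinite families of blocks for $Z_{p,q}$ and $B_{p,q}$, and two disjoint dyadic subcubes for $F^d_{p,q}$ and $SF^d_{p,q}$. So $\EB^2\sim\EB$ by \eqref{SB}. Also, infinitely many of the $v_\omega$ are pairwise disjoint, so $\EB_q\preceq\EB$ and $\EB\not\sim\EB_p$.

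Now let $\XB$ be a normalized unconditional basis of $\XX$. Since $\EB^N\sim\EB$, Lemma \ref{both} gives $\WB\preceq\EB$ and $\EB^N\preceq\WB^N$. By \eqref{cancel} and \eqref{SB}, $\WB\sim\EB$. Hence, by \eqref{XW},
\[
\XB\ \sim\ \EB\oplus\XB_0\ \sim\ \EB\oplus(\EB_q\oplus\XB_0),
\]
and $\EB_q\oplus\XB_0$ is equivalent to a normalized unconditional basis of $\ell_q$. Conversely, $\EB\oplus\UB$ is a basis of $\XX\oplus\ell_q$, which is isomorphic to $\XX$ because $\EB\sim\EB\oplus\EB_q$.

(iii) If $q\le1$ or $q=2$, then $\UB\sim\EB_q$ for every $\UB$ in (ii), so $\EB\oplus\UB\sim\EB$. For the remaining values of $q$, let $\UB$ be the canonical basis of $(\bigoplus_n\ell_2^n)_{\ell_q}$. This space is isomorphic to $\ell_q$, but $\UB\not\sim\EB_q$. By Corollary \ref{normed}(b), $\UB\not\preceq\EB$, and so $\EB\oplus\UB\not\sim\EB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\XX$ be $Z_{p,q}$ or $B_{p,q}$. The case $p=q$ is trivial, and the case $p<q$ follows from Theorem \ref{main3}(i). So assume that $q<\min\{p,1\}$. We use the notation of Section \ref{S2} and let $(\Omega_i)_{i\in\NN}$ be the supports of the $\ell_p$-blocks of $\XX$.

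The numbers $W_{i,k}:=\sum_{\omega\in\Omega_i}w_k(\omega)$ satisfy $W_{i,k}\le C_0\|a_k\chi_{\Omega_i}\|_p$, so $\sum_iW_{i,k}^q\le C_0^q$. By \eqref{mass},
\[
1\ \le\ \sum_iW_{i,k}\ \le\ C_0^q\max_iW_{i,k}^{1-q}.
\]
Thus, for each $k$ we can choose $i(k)$ with $W_{i(k),k}\ge\delta:=C_0^{-q/(1-q)}$. Put $G_i:=\{k:i(k)=i\}$ and $z_k:=a_k\chi_{\Omega_{i(k)}}$. Then $\delta/C_0\le\|z_k\|_p\le1$, and Lemma \ref{local} yields
\begin{equation}\label{blocks}
\Big\|\sum_kc_k\xx_k\Big\|\ \approx\ \bigg(\sum_i\Big\|\Big(\sum_{k\in G_i}|c_k|^2z_k^2\Big)^{1/2}\Big\|_p^q\bigg)^{1/q}.
\end{equation}
If only finitely many $G_i$ were nonempty, $\XX$ would be isomorphic to a $\min\{p,1\}$-Banach space, which is impossible since it contains $\ell_q$. Picking one index from each nonempty $G_i$, we get $\EB_q\preceq\XB$. By \eqref{Lmu} and \eqref{blocks}, it now suffices to find, for every $m$, an index $i$ and a set $A\subset G_i$ with
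\begin{equation}\label{goal}
|A|=m\quad\mbox{ and }\quad\Big\|\Big(\sum_{k\in A}z_k^2\Big)^{1/2}\Big\|_p\ \lesssim\ m^{1/p}.
\end{equation}

Case 1: $p\le2$. Any $m$ elements of a set $G_i$ satisfy \eqref{goal}. If $|G_i|<m$ for all $i$, then $\XB\sim\EB_q$ by \eqref{blocks}. Kalton's theorem would then give $\EB\sim\EB_q$, which is false.

Case 2: $p>2$. Let $\tau:=p/2$, and choose $C$ such that
\[
(\alpha+\beta)^\tau\ \le\ \alpha^\tau+C(\alpha^{\tau-1}\beta+\beta^\tau),\quad\alpha,\beta\ge0.
\]
Fix $m$. In each $G_i$, build a set $A$ one element at a time, starting from $A=\emptyset$: with $F:=\sum_{k\in A}z_k^2$, add to $A$ any new $k\in G_i$ such that $\langle F^{\tau-1},z_k^2\rangle\le1$. Each step increases $\|F\|_\tau^\tau$ by at most $2C$. So \eqref{goal} holds if the process reaches $|A|=m$ for some $i$.

Suppose instead that for every $i$, it stops at a set $A_i$ with $|A_i|<m$. Let $F_i$ be the corresponding sum. Then $\langle F_i^{\tau-1},z_k^2\rangle>1$ for $k\in G_i\setminus A_i$, and H\"older's inequality gives
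\[
\sum_{k\in G_i\setminus A_i}|c_k|^2\ \le\ (2Cm)^{1-1/\tau}\Big\|\sum_{k\in G_i}|c_k|^2z_k^2\Big\|_\tau .
\]
Each of the fewer than $m$ terms $|c_k|^2$ with $k\in A_i$ is at most $(C_0/\delta)^2$ times the norm on the right. That norm is at most $\sum_{k\in G_i}|c_k|^2$. So the inner norms in \eqref{blocks} are equivalent to $\ell_2$-norms, uniformly in $i$, and $\XX$ embeds into $\ell_q(\ell_2)$. By \eqref{khin} and Minkowski's inequality, vectors $h_1,\dots,h_n$ in $\ell_q(\ell_2)$ satisfy
\[
\Big(\sum_{j=1}^n\|h_j\|^2\Big)^{1/2}\ \lesssim\ \Big(\Ex\Big\|\sum_{j=1}^n\varepsilon_jh_j\Big\|^q\Big)^{1/q}.
\]
Since $\XX$ contains $\ell_p^n$ for every $n$, we get $n^{1/2}\lesssim n^{1/p}$, a contradiction.
\end{proof}

\section{Proofs of Corollary \ref{hyper} and Theorem \ref{main4}}\label{S5}

\begin{proof}[Proof of Corollary \ref{hyper}]
Let $A_n$ be the set of dyadic rectangles in $[0,1)^d$ of measure $2^{-n}$. Every point lies in exactly $\kappa_n:=\binom{n+d-1}{d-1}$ of them. So $|A_n|=2^n\kappa_n$, and for the canonical basis of $SF^d_{p,q}$,
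\[
\|\Ind_{A_n}\|\ =\ 2^{n/q}\kappa_n^{1/p}\ =\ |A_n|^{1/q}\kappa_n^{1/p-1/q}.
\]
A set $B$ of $|A_n|$ disjoint rectangles has $\|\Ind_B\|=|A_n|^{1/q}$. Taking the largest $n$ with $|A_n|\le m$, we obtain $\dem_m[\EB]\gtrsim(\log m)^{(d-1)(1/p-1/q)}$. Apply \eqref{Lmu} and Theorem \ref{main3}(i).
\end{proof}

The logarithm comes from the many ways of writing $n$ as a sum of $d$ levels. In $L_q$ we can remove it by keeping only a lacunary set of levels.

\begin{proof}[Proof of Theorem \ref{main4}]
Let $\mathcal D$ be the family of dyadic intervals in $[0,1)$ of length $2^{-2^j}$, $j\in\NN$, and let $(h_I)_{I\in\mathcal D}$ be the corresponding $L_q$-normalized Haar functions. Every point lies in infinitely many intervals of $\mathcal D$. By the theorem of Gamlen and Gaudet \cite{GG}, there is therefore an isomorphism $T$ from $L_q[0,1]$ onto $[h_I:I\in\mathcal D]$. Let $\Psi:=(T^{-1}h_I)_{I\in\mathcal D}$.

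The Haar system is unconditional, so $T$ has a bounded left inverse $S$ on $L_q[0,1]$. By Fubini's theorem, $T^{\otimes d}$ and $S^{\otimes d}$ are bounded on $L_q([0,1]^d)$, and $S^{\otimes d}T^{\otimes d}$ is the identity. Hence the $d$-fold tensor product of $\Psi$ is a basis of $L_q([0,1]^d)$ equivalent to the system
\[
h_Q\ :=\ h_{I_1}\otimes\dots\otimes h_{I_d},\qquad Q=I_1\times\dots\times I_d\in\mathcal D^d.
\]
This system is unconditional, and the multiparameter Littlewood--Paley inequality gives, for finite $A\subset\mathcal D^d$,
\begin{equation}\label{LP}
\Big\|\sum_{Q\in A}h_Q\Big\|_{L_q}^q\ \approx\ \int\Big(\sum_{Q\in A}|Q|^{-2/q}\chi_Q\Big)^{q/2}.
\end{equation}

The number of solutions of $2^{j_1}+\dots+2^{j_d}=n$ is bounded by a constant $C_d$ independent of $n$. Indeed, the largest term lies in $[n/d,n]$, so it has at most $1+\log_2d$ possible values and $d$ possible positions, and we can use induction on $d$. Thus a given point lies in at most $C_d$ rectangles of $\mathcal D^d$ of any given measure. Summing a geometric series, we see that for every $\alpha>0$,
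\[
\Big(\sum_{Q\in A}|Q|^{-\alpha}\chi_Q\Big)^{1/\alpha}\ \approx\ \max_{Q\in A}|Q|^{-1}\chi_Q
\]
pointwise, with constants depending only on $\alpha$ and $d$. Using this with $\alpha=2/q$ and with $\alpha=1$, we find that the right side of \eqref{LP} is comparable to $\int\sum_{Q\in A}|Q|^{-1}\chi_Q=|A|$. So the system is democratic, and hence greedy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAsquares} F. Albiac and J. L. Ansorena, \emph{On the permutative equivalence of squares of unconditional bases}, Adv. Math. \textbf{410} (2022), 108695.

\bibitem{AAsums} F. Albiac and J. L. Ansorena, \emph{Uniqueness of unconditional basis of infinite direct sums of quasi-Banach spaces}, Positivity \textbf{26} (2022), Paper No. 35.

\bibitem{AABeW} F. Albiac, J. L. Ansorena, G. Bello, and P. Wojtaszczyk, \emph{Existence of almost greedy bases in mixed-norm sequence and matrix spaces, including Besov spaces}, arXiv:2208.10203.

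\bibitem{AAB} F. Albiac, J. L. Ansorena, and P. M. Bern\'a, \emph{New parameters and Lebesgue-type estimates in greedy approximation}, Forum Math. Sigma \textbf{10} (2022), 1--39.

\bibitem{AABW} F. Albiac, J. L. Ansorena, P. M. Bern\'a, and P. Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. \textbf{560} (2021), 1--88.

\bibitem{AAW} F. Albiac, J. L. Ansorena, and P. Wojtaszczyk, \emph{Uniqueness of unconditional basis of $H_p(\mathbb T)\oplus\ell_2$ and $H_p(\mathbb T)\oplus\mathcal T^{(2)}$ for $0<p<1$}, J. Funct. Anal. \textbf{283} (2022), 109597.

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory}, 2nd ed., Springer, 2016.

\bibitem{AKL} F. Albiac, N. J. Kalton, and C. Ler\'anoz, \emph{Uniqueness of the unconditional basis of $\ell_1(\ell_p)$ and $\ell_p(\ell_1)$, $0<p<1$}, Positivity \textbf{8} (2004), 443--454.

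\bibitem{BBCG} M. Berasategui, P. M. Bern\'a, H. V. Chu, and A. Garc\'ia, \emph{Lebesgue-type estimates for greedy algorithms in quasi-Banach spaces}, arXiv:2508.16893.

\bibitem{BCLT} J. Bourgain, P. G. Casazza, J. Lindenstrauss, and L. Tzafriri, \emph{Banach spaces with a unique unconditional basis, up to permutation}, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 322.

\bibitem{DFOS} S. J. Dilworth, D. Freeman, E. Odell, and Th. Schlumprecht, \emph{Greedy bases for Besov spaces}, Constr. Approx. \textbf{34} (2011), 281--296.

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{GG} J. L. B. Gamlen and R. J. Gaudet, \emph{On subsequences of the Haar system in $L_p[0,1]$ $(1<p<\infty)$}, Israel J. Math. \textbf{15} (1973), 404--413.

\bibitem{Kalton} N. J. Kalton, \emph{Orlicz sequence spaces without local convexity}, Math. Proc. Cambridge Philos. Soc. \textbf{81} (1977), 253--277.

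\bibitem{KLW} N. J. Kalton, C. Ler\'anoz, and P. Wojtaszczyk, \emph{Uniqueness of unconditional bases in quasi-Banach spaces with applications to Hardy spaces}, Israel J. Math. \textbf{72} (1990), 299--311.

\bibitem{KPT} G. Kerkyacharian, D. Picard, and V. N. Temlyakov, \emph{Some inequalities for the tensor product of greedy bases and weight-greedy bases}, East J. Approx. \textbf{12} (2006), 103--118.

\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{Loz} G. Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. \textbf{10} (1969), 419--431.

\bibitem{Ros} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{Sch} G. Schechtman, \emph{No greedy bases for matrix spaces with mixed $\ell_p$ and $\ell_q$ norms}, J. Approx. Theory \textbf{184} (2014), 100--110.

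\bibitem{Triebel} H. Triebel, \emph{Function Spaces and Wavelets on Domains}, European Mathematical Society, 2008.

\bibitem{Vybiral} J. Vyb\'iral, \emph{Function spaces with dominating mixed smoothness}, Dissertationes Math. \textbf{436} (2006), 1--73.

\bibitem{Woj97} P. Wojtaszczyk, \emph{Uniqueness of unconditional bases in quasi-Banach spaces with applications to Hardy spaces, II}, Israel J. Math. \textbf{97} (1997), 253--280.

\bibitem{Woj00} P. Wojtaszczyk, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\bibitem{Wojtowicz} M. W\'ojtowicz, \emph{On the permutative equivalence of unconditional bases in $F$-spaces}, Funct. Approx. Comment. Math. \textbf{16} (1988), 51--54.

\end{thebibliography}

\end{document}
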